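\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defo}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{exple}[theo]{Example}
\newcommand{\note}{\medskip\noindent\textbf{Note:} }
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{A Short Proof that Companion Bases are Strong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parsons showed that, for a cluster-tilted algebra of type $A$, the coordinates of the positive roots in any companion basis give, up to signs, the dimension vectors of the indecomposable modules. We give a short proof: a companion basis is a tree, a root is a path in the tree, and each path carries an indecomposable module. Counting shows that there are no others.

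Replacing the tree by a dimension count, we obtain a short and uniform proof in all simply-laced Dynkin types. This case, conjectured by Parsons, was deduced by Baur and Nasr-Isfahani from a theorem of Ringel, which we do not use.
\end{abstract}

\maketitle

\section{Introduction}

Cluster categories \cite{BMRRT,CCS1} were devised to model the cluster algebras of Fomin and Zelevinsky \cite{FZ}. The endomorphism algebras of their cluster-tilting objects are the cluster-tilted algebras of \cite{BMR1}. In simply-laced Dynkin type, two basic facts are known about these algebras: how many indecomposable modules they have \cite{BMR1}, and what their relations are \cite{BMR3}. We state both in Section~\ref{algebras}. They are the only results on cluster-tilted algebras that our arguments need.

Building on work of Barot, Geiss and Zelevinsky \cite{BGZ}, Parsons \cite{Par} attached to the quiver of such an algebra certain bases of the root lattice, called companion bases. He called a companion basis strong if the absolute values of the coordinates of the positive roots form the dimension vectors of the indecomposable modules, as happens for a simple system in Gabriel's Theorem \cite{Gab}. The definitions are recalled in Section~\ref{bases}.

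The main theorem of \cite{Par} says that every companion basis of type $A$ is strong. Its proof determines the shape of the quiver from a triangulated polygon, applies the classification of modules over string algebras \cite{BR}, and computes a product of reflections along each string. In Section~\ref{typeA} we prove the theorem without any of these steps, by going from roots to modules. The companion basis is itself a tree, and the path joining two of its vertices gives both the expansion of a root and an indecomposable module. As the number of indecomposable modules is known in advance, nothing has to be classified.

Parsons conjectured that his theorem holds in all simply-laced Dynkin types \cite[Conjecture 6.3]{Par}. Baur and Nasr-Isfahani \cite{BN} proved this by constructing one strong companion basis from Ringel's description of the dimension vectors \cite[Theorem 2]{Rin}, and then using Parsons's comparison of different companion bases. Ringel's theorem in turn rests on tilting theory, bimodule matrix problems and covering theory. Section~\ref{general} gives a direct proof. Each root singles out a set of arrows which are to act as zero. This makes enough relations hold automatically for a dimension count to produce the required module.

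Several of the ideas come from elsewhere. Viewing roots of type $A$ as edges of a graph is classical \cite{CGSS}, and \cite{Jim} uses trees and walks in this way to study unit forms. The quivers of type $A$ are described as line graphs of trees in \cite[Section 2.3]{CCS1}, and the modules of Section~\ref{typeA} are those of \cite{CCS1} and \cite{Par}. The dimension count is that of Tits (see \cite{Gab}), in the form given by Bongartz \cite{Bon} for quivers with relations. Factor algebras obtained by deleting arrows, and their quadratic forms, are studied in \cite{BFPPT,CD}, and sets of arrows defined by quasi-Cartan companions in \cite{Sev}. What we believe to be new is the use of these ideas to prove strongness, and in particular letting the deleted arrows depend on the root.

\section{Cluster-tilted Algebras}
\label{algebras}

Throughout, $k$ is an algebraically closed field, $Q$ is a simply-laced Dynkin quiver with $n$ vertices, and $\Phi$ is the root system of the same type, with positive roots $\Phi^+$. We scale the inner product so that $(\alpha,\alpha)=2$ for all $\alpha\in\Phi$. Let $T$ be a basic cluster-tilting object in the cluster category $\mathcal{C}$ of $kQ$, and let $\Lambda=\End_{\mathcal{C}}(T)^{\mathrm{op}}$. All modules are finitely generated.

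Write $\Gamma$ for the quiver of $\Lambda$, with set of vertices $\Gamma_0$ and set of arrows $\Gamma_1$. It is also the quiver of the exchange matrix $B$ in the seed corresponding to $T$ \cite{BMR2,CCS2}. It has $n$ vertices and no loops, and any two vertices are joined by at most one arrow.

The first result we quote is the corollary to \cite[Theorem 2.2]{BMR1}. That theorem identifies $\Lambda\text{-mod}$ with $\mathcal{C}/\mathrm{add}(\tau T)$, and $\mathcal{C}$ has $|\Phi^+|+n$ indecomposable objects, of which $n$ are summands of $\tau T$.

\begin{theo}
\label{count}
Up to isomorphism, $\Lambda$ has exactly $|\Phi^+|$ indecomposable modules.
\end{theo}

A \textit{chordless cycle} in $\Gamma$ is a full subquiver whose underlying graph is a cycle. The second result is contained in the main theorem of \cite{BMR3}, which is stated in the introduction of that paper. It is also the source of the presentation used in \cite{Par}.

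\begin{theo}
\label{relations}
We have $\Lambda\cong k\Gamma/\langle\rho_a \colon a\in\Gamma_1\rangle$, where, for an arrow $a\colon x\to y$, the element $\rho_a$ is a linear combination of the paths from $y$ to $x$ which form a chordless cycle together with $a$. If there is no such path, then $\rho_a=0$.
\end{theo}

We regard $\Lambda$-modules as representations of $\Gamma$ on which every $\rho_a$ vanishes.

\section{Companion Bases}
\label{bases}

The following notions are those of \cite[Definitions 4.1, 5.1 and 5.2]{Par}.

\begin{defo}
A \textit{companion basis} for $\Gamma$ is a $\mathbb{Z}$-basis $\Psi=\{\gamma_x \colon x\in\Gamma_0\}\subseteq\Phi$ of $\mathbb{Z}\Phi$ such that, for $x\neq y$, we have $(\gamma_x,\gamma_y)=\pm1$ if an arrow joins $x$ and $y$, and $(\gamma_x,\gamma_y)=0$ otherwise.
\end{defo}

\note
In \cite{Par}, the matrix of inner products is required to be a positive quasi-Cartan companion of $B$. This is the same condition, because the matrix of inner products of a basis is always positive definite.

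\begin{defo}
For a root $\alpha=\sum_x c_x\gamma_x$, put $d^\Psi_\alpha=(|c_x|)_{x\in\Gamma_0}$. We say that $\Psi$ is \textit{strong} if $\{d^\Psi_\alpha \colon \alpha\in\Phi^+\}$ is the set of dimension vectors of the indecomposable $\Lambda$-modules.
\end{defo}

Changing the signs of some of the $\gamma_x$ gives another companion basis, with the same vectors $d^\Psi_\alpha$. Also, $d^\Psi_{-\alpha}=d^\Psi_\alpha$, so the choice of $\Phi^+$ plays no role.

\section{Trees and the Dynkin Type $A$ Case}
\label{typeA}

This section gives a complete proof of \cite[Theorem 5.3]{Par}.

\begin{theo}
\label{main}
If $\Lambda$ is a cluster-tilted algebra of Dynkin type $A_n$, then every companion basis $\Psi$ for its quiver $\Gamma$ is strong.
\end{theo}

\begin{proof}
Take $\Phi=\{e_i-e_j \colon 0\leq i,j\leq n,\ i\neq j\}$, where $e_0,\ldots,e_n$ are orthonormal. Form a graph $G$ on $\{0,\ldots,n\}$ by drawing an edge $x$ between $i$ and $j$ whenever $\gamma_x=\pm(e_i-e_j)$. A cycle in $G$ would give a linear dependence among the $\gamma_x$. So $G$, having $n$ edges and $n+1$ vertices, is a tree. Distinct $x,y\in\Gamma_0$ are joined by an arrow if and only if $(\gamma_x,\gamma_y)\neq0$, that is, if and only if the edges $x$ and $y$ of $G$ have a common endpoint.

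Let $\alpha=e_i-e_j\in\Phi^+$, and let $x_1,\ldots,x_t$ be the successive edges of the path from $i$ to $j$ in $G$. Summing along the path gives
$$
\alpha=\pm\gamma_{x_1}\pm\cdots\pm\gamma_{x_t}.
$$
Hence $d^\Psi_\alpha$ is the indicator vector of $\{x_1,\ldots,x_t\}$. This set of edges determines $\{i,j\}$, so distinct positive roots give distinct vectors.

Two of these edges have a common endpoint only when they are consecutive. The full subquiver $\Gamma_\alpha$ of $\Gamma$ on $x_1,\ldots,x_t$ is therefore an orientation of the Dynkin diagram $A_t$. Let $M_\alpha$ be the representation of $\Gamma$ with $k$ at the vertices of $\Gamma_\alpha$, the identity on the arrows of $\Gamma_\alpha$, and zero elsewhere. It is indecomposable since $\Gamma_\alpha$ is connected. Each path occurring in a relation $\rho_a$ visits every vertex of some cycle. As $\Gamma_\alpha$ is full and contains no cycle, the path visits a vertex outside $\Gamma_\alpha$, and so acts as zero. Thus $M_\alpha$ is a $\Lambda$-module by Theorem~\ref{relations}, and its dimension vector is $d^\Psi_\alpha$.

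We have found $|\Phi^+|$ pairwise non-isomorphic indecomposable $\Lambda$-modules. By Theorem~\ref{count}, there are no others.
\end{proof}

\begin{rmk}
This proof needs only an easy part of Theorem~\ref{relations}. Write $\Lambda=k\Gamma/I$ with $I$ admissible, let $J$ be the ideal generated by the arrows, and let $S_x$ be the simple module at $x$. If $I$ contains a relation from $x$ to $y$ lying outside $IJ+JI$, then $\Ext^2_\Lambda(S_x,S_y)\neq0$ by \cite{Bon}. There is then an arrow $y\to x$, by the inequality
$$
\dim\Ext^2_\Lambda(S_x,S_y)\leq\dim\Ext^1_\Lambda(S_y,S_x),
$$
which \cite[Lemma 3.1]{BMR3} derives in a few lines from the exchange triangles.

Now suppose that a relation $\rho\in I$ from $x$ to $y$ acts non-trivially on $M_\alpha$, and choose it with $x$ and $y$ as close as possible in $\Gamma_\alpha$. Then $\Gamma_\alpha$ contains an oriented path from $x$ to $y$, and $\rho\notin IJ+JI$ by minimality. The resulting arrow $y\to x$ closes a cycle in $\Gamma_\alpha$, which is impossible. So $M_\alpha$ is a $\Lambda$-module.
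\end{rmk}

\begin{exple}
Let $\Gamma$ be the quiver of type $A_5$ formed by the cycles $1\to2\to3\to1$ and $3\to4\to5\to3$, with companion basis
$$
\gamma_1=e_0-e_2,\quad \gamma_2=e_1-e_2,\quad \gamma_3=e_2-e_3,\quad \gamma_4=e_3-e_4,\quad \gamma_5=e_3-e_5.
$$
The tree $G$ has central edge $3$, with the edges $1,2$ attached at one end and $4,5$ at the other. For instance, $e_0-e_1=\gamma_1-\gamma_2$ and $e_0-e_5=\gamma_1+\gamma_3+\gamma_5$ give the dimension vectors $(1,1,0,0,0)$ and $(1,0,1,0,1)$. There are five paths in $G$ with one edge, six with two and four with three, accounting for all fifteen indecomposable modules.
\end{exple}

\section{The Simply-laced Dynkin Case}
\label{general}

We now allow $\Lambda$ to have any simply-laced Dynkin type. The following theorem is due to Baur and Nasr-Isfahani \cite[Theorem 3.2]{BN}. The proof below does not depend on Section~\ref{typeA}.

\begin{theo}
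\label{ADE}
If $\Lambda$ is a cluster-tilted algebra of simply-laced Dynkin type, then every companion basis $\Psi$ for its quiver $\Gamma$ is strong.
\end{theo}

As before, we show that the vectors $d^\Psi_\alpha$ are distinct and that each is realised by an indecomposable module. The first step is \cite[Proposition 6.4]{Par}, and we repeat its argument in condensed form.

\begin{lemma}
\label{distinct}
If $\alpha,\beta\in\Phi$ and $d^\Psi_\alpha=d^\Psi_\beta$, then $\alpha=\pm\beta$.
\end{lemma}

\begin{proof}
The vectors $u=\frac12(\alpha+\beta)$ and $v=\frac12(\alpha-\beta)$ have integer coordinates with respect to $\Psi$, and $(u,u)+(v,v)=2$. Every element of $\mathbb{Z}\Phi$ has even squared length, so $u=0$ or $v=0$.
\end{proof}

Call an arrow $x\to y$ \textit{positive} or \textit{negative} according to the sign of $(\gamma_x,\gamma_y)$. The next lemma is a weak form of \cite[Proposition 1.4]{BGZ}.

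\begin{lemma}
\label{positive}
For any companion basis, each chordless cycle in $\Gamma$ contains a positive arrow.
\end{lemma}

\begin{proof}
If a chordless cycle with $m$ vertices had only negative arrows, then the sum of the $\gamma_x$ over its vertices would have squared length $2m-2m=0$. This contradicts linear independence.
\end{proof}

\begin{prop}
\label{existence}
For each $\alpha\in\Phi$, there is a $\Lambda$-module $M$ with dimension vector $d^\Psi_\alpha$ and $\End_\Lambda(M)=k$.
\end{prop}

\begin{proof}
Write $d^\Psi_\alpha=(d_x)$, and change signs in $\Psi$ so that $\alpha=\sum_x d_x\gamma_x$. The terms positive and negative refer to this new companion basis. Let $P$ be the sum of $d_xd_y$ over the positive arrows $x\to y$, and let $N$ be the same sum over the negative arrows. Expanding $(\alpha,\alpha)=2$ gives
\begin{equation}
\label{tits}
N-P=\sum_x d_x^2-1.
\end{equation}

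Let $E$ be the space of representations of $\Gamma$ on the vector spaces $k^{d_x}$ in which all positive arrows act as zero. It is an affine space of dimension $N$. Let $X\subseteq E$ be the closed subset on which all of the relations $\rho_a$ vanish.

If $a$ is negative, then every path occurring in $\rho_a$ contains a positive arrow by Lemma~\ref{positive}, so $\rho_a$ vanishes on all of $E$. If $a\colon x\to y$ is positive, then the vanishing of $\rho_a$ amounts to $d_xd_y$ polynomial equations. Thus $X$ is defined by $P$ equations, and it contains $0$. Krull's principal ideal theorem and \eqref{tits} give
$$
\dim X\geq N-P=\sum_x d_x^2-1.
$$

The group $H=\prod_x GL_{d_x}(k)$ acts on $X$, and two points lie in the same orbit exactly when they are isomorphic as $\Lambda$-modules. By Theorem~\ref{count}, there are only finitely many orbits. So the orbit of some $M\in X$ has dimension $\dim X$. The stabiliser of $M$ is its automorphism group, which is a non-empty open subset of $\End_\Lambda(M)$. Therefore
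$$
\dim\End_\Lambda(M)=\dim H-\dim X=\sum_x d_x^2-\dim X\leq1.
$$
Since $M\neq0$, we conclude that $\End_\Lambda(M)=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ADE}]
Proposition~\ref{existence} provides an indecomposable module of dimension vector $d^\Psi_\alpha$ for each $\alpha\in\Phi^+$. These modules are pairwise non-isomorphic by Lemma~\ref{distinct}, so by Theorem~\ref{count} they form a complete list.
\end{proof}

\note
The proof also shows that the indecomposable $\Lambda$-modules are determined by their dimension vectors, a result of Ringel \cite[Theorem 1]{Rin} and of Geng and Peng \cite{GP}.

\begin{exple}
Let $\Gamma$ be the quiver of type $D_4$ with arrows $1\to2\to4$, $1\to3\to4$ and $4\to1$. In $\Phi=\{\pm e_i\pm e_j \colon 1\leq i<j\leq4\}$, take the companion basis
$$
\gamma_1=e_1-e_2,\quad \gamma_2=e_2-e_3,\quad \gamma_3=e_2+e_3,\quad \gamma_4=e_4-e_2.
$$
The root $\alpha=e_1+e_4$ is the sum of these four, and the only positive arrow is $4\to1$. So $E=k^4$. Four of the five relations vanish on $E$, and the fifth says that the two paths from $1$ to $4$ agree. Thus $X$ is a quadric of dimension $3$. Its open orbit is the indecomposable module of dimension vector $(1,1,1,1)$.
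\end{exple}

\begin{thebibliography}{BMRRT}

\bibitem[BFPPT]{BFPPT} M. Barot, E. Fern\'andez, M. I. Platzeck, N. I. Pratti and S. Trepode, \textit{From iterated tilted algebras to cluster-tilted algebras}, Adv. Math. 223 (2010), 1468--1494.

\bibitem[BGZ]{BGZ} M. Barot, C. Geiss and A. Zelevinsky, \textit{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. (2) 73 (2006), 545--564.

\bibitem[BN]{BN} K. Baur and A. Nasr-Isfahani, \textit{Strongness of companion bases for cluster-tilted algebras of finite type}, Proc. Amer. Math. Soc. 146 (2018), 2409--2416; arXiv:1609.02168.

\bibitem[Bon]{Bon} K. Bongartz, \textit{Algebras and quadratic forms}, J. London Math. Soc. (2) 28 (1983), 461--469.

\bibitem[BMRRT]{BMRRT} A. B. Buan, B. R. Marsh, M. Reineke, I. Reiten and G. Todorov, \textit{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

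\bibitem[BMR1]{BMR1} A. B. Buan, B. R. Marsh and I. Reiten, \textit{Cluster-tilted algebras}, Trans. Amer. Math. Soc. 359 (2007), 323--332; arXiv:math/0402075.

\bibitem[BMR2]{BMR2} A. B. Buan, B. R. Marsh and I. Reiten, \textit{Cluster mutation via quiver representations}, Comment. Math. Helv. 83 (2008), 143--177.

\bibitem[BMR3]{BMR3} A. B. Buan, B. R. Marsh and I. Reiten, \textit{Cluster-tilted algebras of finite representation type}, J. Algebra 306 (2006), 412--431; arXiv:math/0509198.

\bibitem[BR]{BR} M. C. R. Butler and C. M. Ringel, \textit{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

\bibitem[CCS1]{CCS1} P. Caldero, F. Chapoton and R. Schiffler, \textit{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. 358 (2006), 1347--1364.

\bibitem[CCS2]{CCS2} P. Caldero, F. Chapoton and R. Schiffler, \textit{Quivers with relations and cluster tilted algebras}, Algebr. Represent. Theory 9 (2006), 359--376.

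\bibitem[CGSS]{CGSS} P. J. Cameron, J.-M. Goethals, J. J. Seidel and E. E. Shult, \textit{Line graphs, root systems, and elliptic geometry}, J. Algebra 43 (1976), 305--327.

\bibitem[CD]{CD} S. Cecotti and M. Del Zotto, \textit{Galois covers of $\mathcal{N}=2$ BPS spectra and quantum monodromy}, arXiv:1503.07485.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \textit{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[Gab]{Gab} P. Gabriel, \textit{Unzerlegbare Darstellungen I}, Manuscripta Math. 6 (1972), 71--103.

\bibitem[GP]{GP} S. Geng and L. Peng, \textit{The dimension vectors of indecomposable modules of cluster-tilted algebras and the Fomin--Zelevinsky denominators conjecture}, Acta Math. Sin. (Engl. Ser.) 28 (2012), 581--586.

\bibitem[Jim]{Jim} J. A. Jim\'enez Gonz\'alez, \textit{A graph theoretical framework for the strong Gram classification of non-negative unit forms of Dynkin type $A$}, arXiv:2010.04691.

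\bibitem[Par]{Par} M. J. Parsons, \textit{Companion bases for cluster-tilted algebras}, Algebr. Represent. Theory 17 (2014), 775--808; arXiv:1111.0450.

\bibitem[Rin]{Rin} C. M. Ringel, \textit{Cluster-concealed algebras}, Adv. Math. 226 (2011), 1513--1537; arXiv:0912.5004.

\bibitem[Sev]{Sev} A. Seven, \textit{Cluster algebras and symmetric matrices}, arXiv:1201.4270.

\end{thebibliography}

\end{document}
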